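\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[linktocpage]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\partial}
\newcommand{\les}{\lesssim}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\en}{\mathbf{e}}
\newcommand{\mo}{\mathbf{m}}
\newcommand{\ps}{\mathbf{p}}
\newcommand{\te}{\tilde{\mathbf{e}}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\Av}{\mathcal{A}}

\title[The equivariant Einstein-wave map system]{A short proof of global regularity for the 2+1 dimensional equivariant Einstein-wave map system}
\author{Claude}
\date{Autonomous unpublished manuscript}

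\begin{document}

\begin{abstract}
We give a short proof of the theorem of Andersson, Gudapati and Szeftel on large data global regularity for equivariant self-gravitating wave maps in 2+1 dimensions under the Grillakis condition. A monotone quantity shows that the energy in a disc of radius $r$ about the axis is $O(r^\gamma)$ for some $\gamma>0$. One second order energy estimate then gives regularity, so that no small energy theory is needed. The same identities yield the completeness of all geodesics.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to give a new proof of the main theorem of Andersson, Gudapati and Szeftel \cite{AGS}: asymptotically flat equivariant data for the 2+1 dimensional Einstein-wave map system have a smooth and geodesically complete development, provided that the target satisfies the Grillakis condition. The hyperbolic plane is such a target, and in that case the system describes 3+1 dimensional vacuum spacetimes with a translational symmetry \cite{Mo}.

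\subsection{Equivariant critical wave maps}

Let $(N,h)$ be the plane with the metric $h=d\rho^2+g^2(\rho)d\theta^2$, where $g$ is smooth and odd and $g'(0)=1$. The two conditions on the target are
\begin{equation}\label{eq:area}
\int_0^s g(s')\,ds'\to\infty\quad\text{as } s\to\infty,
\end{equation}
and the Grillakis condition
\begin{equation}\label{eq:grillakis}
g(s)+sg'(s)>0\quad\text{for } s>0.
\end{equation}

On Minkowski space, global regularity of equivariant wave maps is due to Shatah and Tahvildar-Zadeh \cite{STZ1} for convex targets and to Grillakis \cite{Gr} under \eqref{eq:grillakis}, see also \cite{STZ2}. Christodoulou and Tahvildar-Zadeh \cite{CTZ} treated spherically symmetric maps, and their result was applied to vacuum spacetimes with two Killing fields in \cite{BCM}. In this approach one shows that the energy in a backward light cone tends to zero at the vertex, and separately that small energy implies regularity. For spherically symmetric maps, Zhou \cite{Zh} gave a proof of the second step by energy methods.

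\subsection{The equivariant Einstein-wave map problem}

Fix $\kappa>0$ and an integer $k\geq1$ (the paper \cite{AGS} is written for $k=1$). Let $(M,\bg)$ be a 2+1 dimensional spacetime with a hypersurface orthogonal rotational Killing field $\pr_\theta$, whose orbits have length $2\pi r$. Let $\Phi=(\phi,k\theta)$ be an equivariant map to $N$. We consider the system
\begin{equation}\label{eq:ewm}
G_{\mu\nu}=\kappa S_{\mu\nu},\qquad \square_\bg\phi=\frac{k^2g(\phi)g'(\phi)}{r^2},
\end{equation}
where $G_{\mu\nu}$ is the Einstein tensor and
$S_{\mu\nu}=\langle\pr_\mu\Phi,\pr_\nu\Phi\rangle_h-\frac12\bg_{\mu\nu}\langle\pr^\sigma\Phi,\pr_\sigma\Phi\rangle_h$.

The Cauchy data on $\Sigma=\R^2$ consist of a metric $q=e^{2\beta}dr^2+r^2d\theta^2$, a second fundamental form $K=K_{rr}dr^2$, and the values $\phi_0,\phi_1$ of $\phi$ and of its normal derivative. They are smooth if $q$, $K$, $\phi_0e^{ik\theta}$ and $\phi_1e^{ik\theta}$ are smooth on $\R^2$, which forces $\beta(0)=0$. The constraint equations read
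\begin{equation}\label{eq:constraints}
\beta_r=\frac{\kappa r}{2}\Big(e^{2\beta}\phi_1^2+(\pr_r\phi_0)^2+e^{2\beta}\frac{k^2g^2(\phi_0)}{r^2}\Big),\qquad
K_{rr}=\kappa re^{2\beta}\phi_1\pr_r\phi_0 .
\end{equation}
Smooth data have a maximal Cauchy development, into which every globally hyperbolic development embeds \cite{CBG}.

\subsection{Asymptotic flatness}

Let $H^s_\delta$ be the space with norm
$\sum_{|i|\le s}\|\langle x\rangle^{\delta+|i|}\pr^iv\|_{L^2(\R^2)}$.
Following \cite{AGS,Hu}, we call the data asymptotically flat if
\begin{equation}\label{eq:AF}
(\beta-\beta_\infty,K)\in H^{s+1}_\delta\times H^s_{\delta+1}
\end{equation}
for some constant $\beta_\infty$, some integer $s\geq0$ and some $\delta\in(-1,0)$. By \eqref{eq:constraints}, $\beta$ then increases to $\beta_\infty$. This is the only consequence of \eqref{eq:AF} that we use for regularity and completeness.

\subsection{Large data global regularity}

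We shall prove the following theorem.

\begin{theorem}[Global regularity of equivariant Einstein-wave maps]\label{thm:main}
Assume \eqref{eq:area} and \eqref{eq:grillakis}. For smooth, asymptotically flat data of finite energy, the maximal Cauchy development $(M,\bg,\Phi)$ for \eqref{eq:ewm} has the following properties.
\begin{enumerate}
\item $M=\R\times\R^2$, both $\bg$ and $\Phi$ are smooth, and
\begin{equation}\label{eq:metric}
\bg=-e^{2\alpha(t,r)}dt^2+e^{2\beta(t,r)}dr^2+r^2d\theta^2,\qquad |\alpha|\le\beta\le\beta_\infty .
\end{equation}
\item $(M,\bg)$ is asymptotically flat: every slice $\{t=\mathrm{const}\}$ is asymptotically flat with the same $\beta_\infty$ and $\delta$, and $\alpha(t,\cdot)-\alpha(t,\infty)\in H^1_\delta$.
\item All timelike, null and spacelike geodesics are complete.
\end{enumerate}
\end{theorem}

\begin{remark}
Asymptotic flatness and completeness are part of the statement in \cite{AGS}, but no separate argument is given for them there, and the index $s$ is left unspecified. We prove both. Proposition \ref{prop:AF} also shows that any given $s$ is preserved when the map has the corresponding fall-off.
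\end{remark}

The proof in \cite{AGS}, which builds on Gudapati's thesis \cite{Gu1}, follows the two steps described above. It is the only earlier proof known to us; the later papers \cite{DG,Gu2} concern scattering for small data. Most of its length is taken up by the small energy step, which uses null coordinates, two representation formulas and a chain of pointwise bootstrap estimates. We avoid that step, as well as the analysis of trapped surfaces and first singularities, and we work in the coordinates \eqref{eq:metric} throughout. There are two main points.

\begin{itemize}
\item In each backward light cone we construct a scale invariant weighted energy which is controlled by its own dissipation. It therefore decays like a power of the radius, for data of any size (Theorem \ref{thm:decay}).
\item Thanks to this power, the equation for the time derivative of $\phi$ is a subcritical perturbation of a linear equation. An energy estimate and Gronwall's lemma then suffice (Theorem \ref{thm:gradient}).
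\end{itemize}

Several ingredients are known, and we rederive them. Lemmas \ref{lem:laws} and \ref{lem:bounds} correspond to identities and bounds in \cite{AGS,Gu1}, and $\beta$ is the analogue of Thorne's C-energy \cite{Th}. Inequality \eqref{eq:S} goes back to \cite{CTZ,STZ1}, and the favourable sign of its gravitational term was used in \cite{AGS,Gu1}. The multiplier $r^a\pr_r$ with $a$ close to $1$ is the usual way of exploiting \eqref{eq:grillakis}, see \cite{Gr,STZ2,AGS}. Weights with an inverse square root singularity on the cone occur in \cite{ST}. Second order energies are combined with Morawetz estimates in \cite{RS,Zh}, and an integration by parts like that of Lemma \ref{lem:error} occurs in \cite{Zh}. We have not found the weights of Lemma \ref{lem:L}, or the resulting Theorem \ref{thm:decay}, in the literature.

\medskip

The paper is organized as follows. Section \ref{sec:coord} contains the reduced equations and their local theory. In Section \ref{sec:decay} we prove the decay of the energy. In Section \ref{sec:global} we state a bound for $\pr\phi$ and deduce parts (1) and (2) of Theorem \ref{thm:main}. That bound is proved in Section \ref{sec:gradient}, and part (3) is proved in Section \ref{sec:geodesics}.

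\section{$(t,r)$ coordinates}\label{sec:coord}

From now on we write $g$ in place of $kg$. Thus $g'(0)=k$, and \eqref{eq:area}, \eqref{eq:grillakis} are unchanged. We set $f=gg'$. The functions $f$ and $g$ are evaluated at $\phi$ unless another argument is shown.

\subsection{The reduced system}

For a metric of the form \eqref{eq:metric} with $\alpha=\beta=0$ on the axis, let
\[
c=e^{\alpha-\beta},\qquad \lambda=\alpha+\beta,\qquad \Pi=\frac{\phi_t}{c},\qquad V=\frac{e^{2\beta}g^2}{r^2}.
\]
The energy density, momentum density and radial pressure, multiplied by $re^{2\beta}$, are
\[
\en=\frac r2(\Pi^2+\phi_r^2+V),\qquad \mo=r\Pi\phi_r,\qquad \ps=\frac r2(\Pi^2+\phi_r^2-V).
\]
Since $G_{tt}=c^2\beta_r/r$, $G_{rr}=\alpha_r/r$ and $G_{tr}=\beta_t/r$, the corresponding Einstein equations are
\begin{equation}\label{eq:einstein}
\beta_r=\kappa\en,\qquad\alpha_r=\kappa\ps,\qquad\beta_t=\kappa c\,\mo .
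\end{equation}
The first two can be solved by quadrature. Together with the wave map equation, they are equivalent to the \emph{reduced system}
\begin{subequations}\label{eq:reduced}
\begin{gather}
\phi_t=c\Pi,\qquad \Pi_t=\frac1r(rc\phi_r)_r-\frac{e^\lambda f}{r^2},\label{eq:wave}\\
\lambda=\kappa\int_0^r(\Pi^2+\phi_r^2)\,r'dr',\qquad c=1-\kappa\int_0^re^\lambda g^2\,\frac{dr'}{r'}.\label{eq:quad}
\end{gather}
\end{subequations}
In particular $c_r=-\kappa rVc$, so \emph{the speed $c$ of radial light rays is nonincreasing in $r$}.

We call a pair $(\phi,\Pi)$ \emph{admissible} if $\phi e^{ik\theta}$ and $\Pi e^{ik\theta}$ are smooth, $\sup\lambda<\infty$ and $\inf c>0$. The data of Theorem \ref{thm:main} give the admissible pair $(\phi_0,e^\beta\phi_1)$, since \eqref{eq:constraints} implies $\lambda\le2\beta$ and $c=e^{\lambda-2\beta}$. By a \emph{solution} we mean a smooth solution of \eqref{eq:reduced} on $[0,T)\times\R^2$, with admissible data and with $c>0$. It determines $\alpha$ and $\beta$. The metric \eqref{eq:metric} is smooth, because $\alpha$ and $\beta$ are smooth, even in $r$ and zero on the axis.

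\subsection{Conservation laws}

\begin{lemma}\label{lem:laws}
Every solution satisfies \eqref{eq:einstein} and the full system \eqref{eq:ewm}. Moreover,
\begin{equation}\label{eq:laws}
\en_t=(c\,\mo)_r,\qquad \mo_t=(c\,\ps)_r+\frac c2(\phi_r^2-\Pi^2-V).
\end{equation}
\end{lemma}

\begin{proof}
From \eqref{eq:wave} we find
\[
\en_t-(c\,\mo)_r=c_r\mo+rV\beta_t=rV(\beta_t-\kappa c\,\mo).
\]
Thus $d=\beta_t-\kappa c\,\mo$ solves $d_r=\kappa rVd$ and vanishes on the axis. Hence $d=0$, which gives \eqref{eq:einstein} and the first identity. The tensor $G-\kappa S$ is divergence free, and only its $\theta\theta$ component can now be nonzero. The radial component of its divergence is $-(G-\kappa S)^\theta{}_\theta/r$, so $G=\kappa S$.

Next, since $crV=e^\lambda g^2/r$, we have
\begin{equation}\label{eq:crV}
(crV)_r=\lambda_r\,crV+\frac{2e^\lambda f\phi_r}{r}-cV.
\end{equation}
Together with $\mo_t=\phi_r(rc\phi_r)_r+r\Pi(c\Pi)_r-e^\lambda f\phi_r/r$, this yields
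\[
\mo_t-(c\,\ps)_r=\frac c2(\phi_r^2-\Pi^2-V)+\frac12rc_r(\Pi^2+\phi_r^2)+\frac12\lambda_r\,crV.
\]
The last two terms cancel by \eqref{eq:quad}.
\end{proof}

Unless stated otherwise, constants depend only on $\kappa$, $g$ and $\beta_\infty=\beta(0,\infty)$.

\begin{lemma}\label{lem:bounds}
Every solution satisfies $\beta(t,\infty)=\beta_\infty$ and
\[
|\alpha|\le\beta=\kappa\int_0^r\en\,dr'\le\beta_\infty,\qquad e^{-2\beta_\infty}\le c\le1,\qquad g^2\sim\phi^2\les\beta .
\]
\end{lemma}

\begin{proof}
Since $c\le1$, \eqref{eq:einstein} gives $|\alpha_r|\le\beta_r$ and $|\beta_t|\le\beta_r$. The latter implies $\beta(0,r-t)\le\beta(t,r)\le\beta(0,r+t)$ for $r\geq t$. The claims on $\alpha$, $\beta$ and $c$ follow. Furthermore,
\[
\int_0^{|\phi|}g(s)\,ds\le\int_0^r|g\phi_r|\,dr'\le\frac\beta\kappa ,
\]
so $\phi$ is bounded by \eqref{eq:area}. By \eqref{eq:grillakis}, $sg(s)$ is increasing for $s>0$. Hence $g(s)/s$ is positive, and is comparable to $1$ on the range of $\phi$. The last claim follows.
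\end{proof}

\subsection{Local existence}

\begin{proposition}\label{prop:local}
Admissible data supported in $\{r\le R_0\}$ have a solution on a maximal interval $[0,T)$, supported in $\{r\le R_0+t\}$. If $T<\infty$, then for some finite $p\geq1$
\[
\int_0^T\|(\Pi,\phi_r,\phi/r)\|_{L^\infty}^p\,dt=\infty.
\]
Two solutions whose data agree for $r\le R$ agree for $r+t\le R$.
\end{proposition}

\begin{proof}
This is the usual iteration for symmetric hyperbolic systems, as in \cite[Ch.~16]{Ta}, once we have checked that the nonlocal coefficients obey the usual estimates. Let $U=\phi e^{ik\theta}$ and $W=\Pi e^{ik\theta}$, regarded as maps to $\R^2$, and let $\bu=(U,\nabla U,W)$. Then \eqref{eq:wave} becomes
\begin{equation}\label{eq:sym}
U_t=cW,\qquad(\nabla U)_t=\nabla(cW),\qquad W_t=\operatorname{div}(c\nabla U)-\mathcal NU,
\end{equation}
with $\mathcal N=(e^\lambda f/\phi-k^2c)/r^2$. This is a symmetric hyperbolic system for $\bu$ with coefficients $\ba=(c,\nabla c,\mathcal N)$.

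Let $\Av v(x)=\int_0^1v(sx)\,s\,ds$, which equals $r^{-2}\int_0^rv\,r'dr'$ for radial $v$. By Minkowski's inequality, $\Av$ has norm at most $1$ on $L^\infty(B)$ and on $H^m(B)$, for every $m\geq0$ and every disc $B$ centred at the origin. A smooth even function is a smooth function of the square of its argument \cite{Wh}. Hence $g^2=\phi^2\zeta_1(|U|^2)$ and $f=k^2\phi+\phi^3\zeta_2(|U|^2)$, with $\zeta_1,\zeta_2$ smooth. With $w=\phi^2/r^2$, and since $\det\nabla U=k\phi\phi_r/r$, we have
\begin{gather*}
w=\frac2k\Av(\det\nabla U),\qquad
\frac{\lambda}{r^2}=\kappa\Av\big(|W|^2+|\nabla U|^2-k^2w\big),\qquad
\frac{1-c}{r^2}=\kappa\Av(e^\lambda\zeta_1w),\\
\nabla c=-\kappa e^\lambda\zeta_1w\,x,\qquad
\mathcal N=e^\lambda\zeta_2w+k^2\,\frac{e^\lambda-1}{\lambda}\,\frac{\lambda}{r^2}+k^2\,\frac{1-c}{r^2}.
\end{gather*}
So $\ba$ is obtained from $x$ and $\bu$ by sums, products, the operator $\Av$, and smooth functions of $U$ and $\lambda$. In particular, $\bu\mapsto\ba$ is Lipschitz in $L^2(B)$ on bounded subsets of $L^\infty(B)$.

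Recall Moser's inequalities on $B$ \cite[Ch.~13, \S3]{Ta}. For $|i|+|j|\le m$ and smooth $\zeta$,
\begin{gather*}
\|\pr^iv_1\,\pr^jv_2\|_{L^2}\le C\big(\|v_1\|_{L^\infty}\|v_2\|_{H^m}+\|v_2\|_{L^\infty}\|v_1\|_{H^m}\big),\\
\|\zeta(v)\|_{H^m}\le C(\|v\|_{L^\infty})(1+\|v\|_{H^m}).
\end{gather*}
They show that, for some absolute exponent $p$,
\begin{equation}\label{eq:tame}
\|\ba\|_{L^\infty}\le C(1+\|\bu\|_{L^\infty})^p,\qquad
\|\ba\|_{H^m}\le C(1+\|\bu\|_{L^\infty})^p(1+\|\bu\|_{H^m}),
\end{equation}
where $C$ depends on $m$, $B$ and bounds for $U$ and $\lambda$. They also give the energy inequality for solutions of \eqref{eq:sym} supported in $B$,
\begin{equation}\label{eq:Hm}
\frac d{dt}\|\bu\|_{H^m}\le C\big(\|\ba\|_{L^\infty}\|\bu\|_{H^m}+\|\ba\|_{H^m}\|\bu\|_{L^\infty}\big).
\end{equation}

Now solve \eqref{eq:sym} iteratively, computing $\ba$ from the previous iterate. The coefficients $c$ and $\mathcal N$ are real and radial, so the iterates remain equivariant. By \eqref{eq:tame} and \eqref{eq:Hm}, they are supported in $\{r\le R_0+1\}$ and bounded in $H^3$ for a time depending only on $R_0$ and $\|\bu(0)\|_{H^3}$. These inequalities are linear in the top norms, so the iterates are bounded in every $H^m$ for the same time. By the Lipschitz property they converge in $L^2$, and the limit is smooth. The continuous function $\inf_rc(t,r)$ cannot reach zero, by Lemma \ref{lem:bounds}. Since $0<c\le1$, the support grows at most at unit speed.

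By Lemma \ref{lem:bounds}, $U$ and $\lambda$ are bounded on $[0,T)$. If $T$ and the integral in the statement were finite, then \eqref{eq:tame}, \eqref{eq:Hm} and Gronwall's lemma would bound $\|\bu\|_{H^3}$, and the solution would extend. The last claim follows from the Lipschitz property and the $L^2$ energy estimate for the difference of the two solutions on the discs $\{r\le R-t\}$.
\end{proof}

\section{Non-concentration of energy}\label{sec:decay}

Recall that $\beta(t,r)$ measures the energy in the disc of radius $r$. This section is devoted to the following estimate.

\begin{theorem}[Power decay of the energy]\label{thm:decay}
There is $\gamma\in(0,1)$, depending only on $\kappa$, $g$ and $\beta_\infty$, such that every solution satisfies
\[
\beta(t,r)\les r^\gamma\,(t+r)^{1-\gamma}\sup_{r'\le t+r}\en(0,r').
\]
\end{theorem}

Fix $t_1\in[0,T)$ and $r_1>0$. For $0\le t\le t_1$, let $r=R(t)$ be the ingoing light ray through $(t_1,r_1)$, so that
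\[
R'=-c_R,\qquad c_R:=c(t,R(t)),\qquad r_1\le R(t)\le r_1+t_1 .
\]
Inside the cone we use the variable $y=r/R(t)\in[0,1]$. Since $c_R\le c$ there, and $y_t=yc_R/R$, we have
\begin{equation}\label{eq:y}
(\pr_t-c\pr_r)y\le-\frac{c\,(1-y)}R,\qquad(\pr_t+c\pr_r)y\geq\frac cR .
\end{equation}

\subsection{Monotonicity away from the axis}

Let $\en_\pm=\en\pm\mo=\frac r2\big((\Pi\pm\phi_r)^2+V\big)$. By \eqref{eq:laws}, \eqref{eq:crV} and $\ps=\en-rV$,
\begin{equation}\label{eq:transport}
\pr_t\en_\pm\mp\pr_r(c\,\en_\pm)=\pm\mathcal S,\qquad
\mathcal S=\frac c2(\phi_r^2-\Pi^2+V)-\frac{2e^\lambda f\phi_r}r-\lambda_r\,crV .
\end{equation}
Here $\lambda_r\,crV\geq0$ and $e^\lambda|f|/r=ce^\beta|g'|\sqrt V\les c\sqrt V$. Since
\[
\frac{4\,\en_+\en_-}{r^2}=(\Pi^2-\phi_r^2)^2+2V(\Pi^2+\phi_r^2)+V^2,
\]
there is a constant $C_0$ such that
\begin{equation}\label{eq:S}
\mathcal S\le\frac{C_0\,c}r\sqrt{\en_+\en_-}.
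\end{equation}
Set $\ell=4C_0^2+1$ and
\[
\omega(y)=\frac{y^\ell}{\sqrt{1-y}},\qquad\chi(y)=\ell\int_0^y\omega(s)\frac{ds}s,\qquad\Lambda=\chi(1)+1<\infty .
\]
These weights satisfy
\begin{equation}\label{eq:weights}
y(1-y)\,\omega'\geq\frac\omega2,\qquad y\chi'=\ell\omega,\qquad0\le\chi\le\omega .
\end{equation}

\begin{lemma}\label{lem:L}
The weighted energy
\[
L(t)=\int_0^R\Big[\big(\Lambda+\omega(y)\big)\en_++\big(\Lambda-\chi(y)\big)\en_-\Big]dr
\]
satisfies
\[
L'\le-\frac12\int_0^R\frac{c\,\omega}{r}\,\en\,dr .
\]
\end{lemma}

\begin{proof}
We integrate \eqref{eq:transport} against the two weights over $0\le y\le y_1$, and let $y_1\to1$. There is no boundary term on the axis. The boundary term at $y=y_1$ is
\[
(\Lambda+\omega)(c-y_1c_R)\,\en_+-(\Lambda-\chi)(c+y_1c_R)\,\en_- .
\]
Its second part is nonpositive, and its first part tends to zero because $c-y_1c_R=O(1-y_1)$. Using \eqref{eq:y}, and then \eqref{eq:S} and \eqref{eq:weights}, we obtain
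\begin{align*}
L'&\le\int_0^R\Big[-\frac cR(1-y)\omega'\en_+-\frac cR\chi'\en_-+(\omega+\chi)\mathcal S\Big]dr\\
&\le-\int_0^R\frac{c\,\omega}r\Big[\frac12\en_++\ell\,\en_--2C_0\sqrt{\en_+\en_-}\Big]dr .
\end{align*}
As $2C_0\sqrt{\en_+\en_-}\le\frac14\en_++4C_0^2\en_-$, the last bracket is at least $\frac14(\en_++\en_-)=\frac12\en$.
\end{proof}

\subsection{A Morawetz estimate near the axis}

The dissipation in Lemma \ref{lem:L} degenerates at $y=0$. We compensate for this by means of the Grillakis condition. From \eqref{eq:wave},
\[
(\Pi\phi)_t-(c\phi\phi_r)_r=c\Big(\Pi^2-\phi_r^2+\frac{\phi\phi_r}r-\frac{e^{2\beta}\phi f}{r^2}\Big).
\]
Combining this with \eqref{eq:laws}, we get for any constants $a$ and $b$
\begin{equation}\label{eq:morawetz}
\pr_t\big[r^a(\mo+b\Pi\phi)\big]-\pr_r\big[r^ac\,(\ps+b\phi\phi_r)\big]=-c\,r^a\mathcal B,
\end{equation}
where
\[
\mathcal B=\Big(\frac{1+a}2-b\Big)\Pi^2+\Big(b-\frac{1-a}2\Big)\phi_r^2+\frac{e^{2\beta}}{r^2}\Big(\frac{1-a}2g^2+b\phi f\Big)-b(1-a)\frac{\phi\phi_r}r .
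\]

\begin{lemma}\label{lem:Q}
There are constants $a\in(0,1)$ and $b,c_1,C_1>0$ such that
\[
Q(t)=\int_0^R(1-y)\,y^a(\mo+b\Pi\phi)\,dr
\]
satisfies $|Q|\les\int_0^R\en\,dr$ and
\[
Q'\le\frac1R\int_0^R\big(C_1y^a-c_1y^{a-1}\big)\,\en\,dr .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:grillakis}, the continuous even function $(g^2(s)+sf(s))/s^2$ is positive on $\R$. Since $\phi$ is bounded, we can fix $\vartheta>1$ so close to $1$ that $g^2+\vartheta\phi f\gtrsim\phi^2$. For $a=1-2\eta$ and $b=\vartheta\eta$,
\[
\mathcal B=(1-\eta-\vartheta\eta)\Pi^2+\eta\Big[(\vartheta-1)\phi_r^2+e^{2\beta}\,\frac{g^2+\vartheta\phi f}{r^2}-2\vartheta\eta\,\frac{\phi\phi_r}r\Big].
\]
We fix $\eta>0$ so small that the cross term is absorbed. Then $c\,r\mathcal B\geq c_1\en$ for some $c_1>0$.

Multiply \eqref{eq:morawetz} by $\xi=(1-y)R^{-a}$ and integrate over $[0,R]$. There are no boundary terms. We have $|\xi_t|+|\xi_r|\les R^{-1-a}$, and each of $\mo$, $\ps$, $\Pi\phi$, $\phi\phi_r$ is $O(\en)$. Hence
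\[
Q'\le\frac1R\int_0^R\big(Cy^a-c_1(1-y)y^{a-1}\big)\,\en\,dr,
\]
which is the claim with $C_1=C+c_1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:decay}}

On $(0,1)$ we have $y^{a-1}\geq1$, and $C_1y^a\le c_1/2+C\omega$ for a suitable $C$. Let $\mathcal L=L+\varepsilon Q$, where $\varepsilon>0$ is a sufficiently small constant. By Lemmas \ref{lem:L} and \ref{lem:Q},
\[
\int_0^R\en\,dr\les\mathcal L\les\int_0^R(1+\omega)\,\en\,dr\les-R\,\mathcal L' .
\]
Thus $\mathcal L'\le-\gamma\mathcal L/R$ for some $\gamma\in(0,1)$. Since $|R'|\le1$, the quantity $R^{-\gamma}\mathcal L$ is nonincreasing. As $\omega$ is integrable, we conclude that
\[
r_1^{-\gamma}\beta(t_1,r_1)\les R(0)^{-\gamma}\mathcal L(0)\les R(0)^{1-\gamma}\sup_{r\le R(0)}\en(0,r).
\]
This proves the theorem, because $R(0)\le t_1+r_1$. \qed

\medskip

The following consequence of Lemma \ref{lem:Q} will be used for geodesic completeness.

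\begin{corollary}\label{cor:average}
If $T=\infty$ and $0<r_0\le t_1$, then $\int_0^{t_1}\beta(t,r_0)\,dt\les r_0^{1-a}t_1^a$.
\end{corollary}

\begin{proof}
Take $r_1=t_1$, so that $t_1\le R\le2t_1$. Integrating Lemma \ref{lem:Q} in time gives $\int_0^{t_1}\int_0^Ry^{a-1}\en\,dr\,dt\les t_1$. For $r\le r_0$ we have $y^{a-1}\geq(t_1/r_0)^{1-a}$.
\end{proof}

\section{Global regularity and asymptotic flatness}\label{sec:global}

The remaining ingredient for regularity is the next result, whose proof is given in Section \ref{sec:gradient}.

\begin{theorem}[Power decay controls the gradient]\label{thm:gradient}
Consider a solution on $[0,T)$ with $T<\infty$, supported in $\{r\le R_1\}$. Suppose that $\beta\le Cr^\gamma$ for some $C$ and some $\gamma\in(0,1)$. Then for every $1\le p<\infty$
\[
\int_0^T\|(\Pi,\phi_r,\phi/r)\|_{L^\infty}^p\,dt<\infty .
\]
\end{theorem}

\subsection{Global existence}

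For compactly supported admissible data, Proposition \ref{prop:local} and Theorems \ref{thm:decay} and \ref{thm:gradient} show that $T=\infty$.

Let $(\phi,\Pi)$ now be any admissible pair. As in Lemma \ref{lem:bounds}, $\phi$ is bounded and $\int_0^\infty(\Pi^2+\phi_r^2+\phi^2/r^2)\,r\,dr<\infty$. Multiply the pair by $\psi(r/R)$, where $\psi$ is a smooth cutoff equal to $1$ on $[0,1]$. For the truncated pair, the contribution of $\{r\geq R\}$ to the integrals \eqref{eq:quad} tends to zero as $R\to\infty$. So for large $R$ this pair is admissible, and has a global solution. By Proposition \ref{prop:local}, the restriction of that solution to $\{r+t\le R\}$ does not change when $R$ is increased. We thus obtain a solution for the original data on $[0,\infty)\times\R^2$. The symmetry $(t,\Pi)\mapsto(-t,-\Pi)$ takes care of negative times.

By Lemmas \ref{lem:laws} and \ref{lem:bounds}, we have constructed a smooth solution of \eqref{eq:ewm} on $\R\times\R^2$ which satisfies \eqref{eq:metric}. It induces the prescribed data, since $K_{rr}=e^{2\beta-\alpha}\beta_t=\kappa e^\beta\mo$ agrees with \eqref{eq:constraints}. Causal curves satisfy $|dx/dt|\le e^{\beta_\infty}$, so the level sets of $t$ are Cauchy surfaces. We show in Section \ref{sec:geodesics} that this spacetime is geodesically complete. It is therefore not a proper open subset of any connected spacetime, and so it is the maximal Cauchy development. This gives part (1) of Theorem \ref{thm:main}.

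\subsection{Propagation of asymptotic flatness}

Let $D=r\pr_r$ and $z_\pm=r(\Pi\pm\phi_r)$. We write $\bz=(z_+,z_-,\phi)$ and $\bz_i=(\bz,D\bz,\dots,D^i\bz)$, and consider the fall-off condition
\begin{equation}\label{eq:falloff}
\int_1^\infty|\bz_s|^4\,r^{2\delta+1}dr<\infty .
\end{equation}
Since $D\beta\sim|\bz|^2$, all asymptotically flat data satisfy \eqref{eq:falloff} with $s=0$. Part (2) of Theorem \ref{thm:main} is thus the case $s=0$ of the following proposition.

\begin{proposition}\label{prop:AF}
If \eqref{eq:falloff} holds at $t=0$, then \eqref{eq:falloff} and \eqref{eq:AF} hold for all $t$, and $\alpha(t,\cdot)-\alpha(t,\infty)\in H^{s+1}_\delta$.
\end{proposition}

\begin{proof}
By \eqref{eq:wave}, $\phi_t=c(z_++z_-)/(2r)$ and
\[
(\pr_t\mp c\pr_r)z_\pm=\frac1r\Big[\mp(c+\kappa e^\lambda g^2)z_\pm+\frac c2(z_+-z_-)-e^\lambda f\Big].
\]
This has the form $\pr_t\bz-cA\pr_r\bz=r^{-1}\mathcal M(\phi,\alpha,\beta)\bz$, where $A=\operatorname{diag}(1,-1,0)$ and the matrix $\mathcal M$ is smooth. Also, $D\phi$ is linear in $\bz$, while $D\alpha$, $D\beta$ and $rK_{rr}$ are quadratic forms in $\bz$ with coefficients smooth in $(\phi,\beta)$. Fix $t_1>0$. Commuting with $D^i$, we find
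\[
|\pr_t\bz_i-cA\pr_r\bz_i|\le C|\bz_i|\qquad\text{for } r\geq1,\ 0\le t\le t_1,
\]
provided that $i=0$ or that $\bz_{i-1}$ is bounded in this region.

We use this inequality on $\{1\le r\le R-t\}$ and let $R\to\infty$. No characteristic enters through the outer boundary, and the solution is smooth on $r=1$. If $s\geq1$, then $\bz_{s-1}$ is bounded at $t=0$, by Sobolev's inequality in the variable $\log r$. Integration along characteristics and Gronwall's lemma show, by induction on $i$, that $\bz_i$ stays bounded for $i\le s-1$. Next we multiply the equation for each component $z$ of $\bz_s$ by $z^3r^{2\delta+1}$ and integrate. Since $c_r$ is bounded for $r\geq1$, Gronwall's lemma gives \eqref{eq:falloff} on $[0,t_1]$. Negative times are treated in the same way.

For $i\le s$, the quantities $D^{i+1}\alpha$, $D^{i+1}\beta$ and $D^i(rK_{rr})$ are $O(|\bz_s|^2)$, and hence belong to $H^0_\delta$. As $\delta>-1$, Hardy's inequality shows that $\beta-\beta_\infty$ and $\alpha-\alpha(t,\infty)$ belong to $H^0_\delta$ as well.
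\end{proof}

\section{A bound for $\pr\phi$}\label{sec:gradient}

Here we prove Theorem \ref{thm:gradient}. In this section constants may depend on the solution, but not on $t\in[0,T)$. Integrals without limits are taken over $(0,R_1)$ with respect to $dr$.

\subsection{A wave equation for $\Pi$}

Let
\[
Z=\frac{\Pi_t}c,\qquad\te=\frac r2\Big(Z^2+\Pi_r^2+\frac{k^2\Pi^2}{r^2}\Big),\qquad\Delta_k=\pr_r^2+\frac1r\pr_r-\frac{k^2}{r^2},
\]
and let $n=\kappa e^{2\beta}g^2$, so that $rc_r=-nc$. At each time $\phi$, $\Pi$ and $Z$ are $O(r)$, which is why no boundary terms appear below. Equation \eqref{eq:wave} reads
\begin{equation}\label{eq:Z}
Z=\Delta_k\phi-\frac nr\phi_r-\frac{e^{2\beta}f-k^2\phi}{r^2}.
\end{equation}
Differentiating in $t$ and using $\phi_t=c\Pi$, we obtain
\begin{equation}\label{eq:Pi}
\Pi_t=cZ,\qquad Z_t=c\Delta_k\Pi+F,
\end{equation}
where
\[
F=-\frac{2nc\Pi_r+(nc)_r\Pi+n(c\Pi)_r+n_t\phi_r}r-\frac{(e^{2\beta}f'-k^2)c\Pi+2e^{2\beta}f\beta_t}{r^2}.
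\]

\begin{lemma}\label{lem:error}
We have
\[
\mathcal E:=\int\Big(|c_r|\,\te+\sqrt{r\te}\,|F|\Big)\les\int r^{\gamma-1}\te .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:bounds} and \eqref{eq:einstein},
\begin{gather*}
n+r|c_r|+|e^{2\beta}f'-k^2|\les\beta\les r^\gamma,\qquad|n_r|\les\en,\\
|\beta_t|\les r|\phi_r\Pi|,\qquad|n_t|\les(r|\phi_r|+|\phi|)\,|\Pi| .
\end{gather*}
Hence $|F|\les r^{\gamma-1}(|\Pi_r|+|\Pi|/r)+\en|\Pi|/r$. It remains to estimate
\[
X=\int\en\,|\Pi|\sqrt{\te/r}\le Y^{1/2}\Big(\int r^{\gamma-1}\te\Big)^{1/2},\qquad\text{where } Y=\int r^{-\gamma}\en^2\Pi^2 .
\]
From \eqref{eq:Z} we have $|\phi_{rr}|\les|Z|+|\phi_r|/r+|\phi|/r^2$, and from $V=n/(\kappa r^2)$ we have $r|V_r|\les\en/r$. Therefore $|\en_r|\les\sqrt{\en\te}+\en/r$. In $Y$, write one factor $\en$ as $\beta_r/\kappa$ and integrate by parts. Since $\beta\les r^\gamma$,
\[
Y=-\frac1\kappa\int\beta\,\pr_r\big(r^{-\gamma}\en\Pi^2\big)\les\int\Big(\frac{\en\Pi^2}r+\sqrt{\en\te}\,\Pi^2+\en|\Pi\Pi_r|\Big)\les X.
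\]
In the last step we used $|\Pi|/r+|\Pi_r|\les\sqrt{\te/r}$ and $|\Pi|\les\sqrt{\en/r}$. It follows that $X\les\int r^{\gamma-1}\te$.
\end{proof}

\subsection{The second order energy estimate}

\begin{lemma}\label{lem:H2}
Let $\sigma=\gamma/2$. Then
\[
\sup_{t<T}\int\te+\int_0^T\Big(\int r^{\sigma-1}\te\Big)dt<\infty .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:Pi}, $\te_t=(rcZ\Pi_r)_r+rZF$, so that $\frac d{dt}\int\te\les\mathcal E$. Consider next
\[
\widetilde Q=\int r^\sigma Z\Big(r\Pi_r+\frac12\Pi\Big),\qquad|\widetilde Q|\les\int\te .
\]
Up to a term containing $F$, which is $O(\mathcal E)$, its derivative is the sum of the three integrals on the left below. We integrate by parts, and note that all terms containing $c_r$ are $O(\mathcal E)$:
\begin{align*}
\int r^\sigma Z\Big(r(cZ)_r+\frac12cZ\Big)&=-\frac\sigma2\int cr^\sigma Z^2+O(\mathcal E),\\
\int cr^{\sigma+1}\Pi_r\Delta_k\Pi&=\frac{1-\sigma}2\int cr^\sigma\Big(\Pi_r^2-\frac{k^2\Pi^2}{r^2}\Big)+O(\mathcal E),\\
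\frac12\int cr^\sigma\Pi\Delta_k\Pi&=-\frac12\int cr^\sigma\Big(\Pi_r^2+\Big(k^2-\frac{(1-\sigma)^2}2\Big)\frac{\Pi^2}{r^2}\Big)+O(\mathcal E).
\end{align*}
Adding these gives
\[
\widetilde Q'=-\sigma\int cr^{\sigma-1}\te-(1-\sigma)\Big(k^2-\frac{1-\sigma}4\Big)\int cr^{\sigma-2}\Pi^2+O(\mathcal E),
\]
and the second term on the right is nonpositive. Fix $\varepsilon>0$ so small that $H=\int\te+\varepsilon\widetilde Q$ is comparable to $\int\te$. By Lemma \ref{lem:error}, there is $c_2>0$ such that
\[
H'\le\int\big(Cr^{\gamma-1}-2c_2r^{\sigma-1}\big)\te\le C'H-c_2\int r^{\sigma-1}\te,
\]
where the second inequality holds because $\sigma<\gamma$. Gronwall's lemma completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gradient}}

First, $\Pi^2\le2\int|\Pi\Pi_r|\le2\int\te$, which is bounded. Next let $\mu(t)=\sup_r(|\phi_r|+|\phi|/r)$ and $v=\phi_r+k\phi/r$. The identities
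\[
(r^{1-k}v)_r=r^{1-k}\Delta_k\phi,\qquad(r^k\phi)_r=r^kv,
\]
integrated from $R_1$ and from $0$ respectively, give $|v|\le\int|\Delta_k\phi|$ and $|\phi|/r\le\sup|v|$. Hence, by \eqref{eq:Z}, for any small $r_0>0$,
\[
\mu\les\int|Z|+\int r^{\gamma-1}\Big(|\phi_r|+\frac{|\phi|}r\Big)\les\int|Z|+r_0^\gamma\,\mu+C(r_0).
\]
Here the integral over $r\geq r_0$ was bounded by means of the energy. Fixing $r_0$ small enough, we get $\mu\les1+\int|Z|$.

Finally, let $p\geq1$. The inequalities of Cauchy-Schwarz and H\"older give
\[
\Big(\int|Z|\Big)^2\le C_p\int r^{(\sigma-1)/p}\,\te\le C_p\Big(\int r^{\sigma-1}\te\Big)^{1/p}\Big(\int\te\Big)^{1-1/p}.
\]
By Lemma \ref{lem:H2}, $\mu^{2p}$ is integrable on $[0,T)$. This proves the theorem. \qed

\section{Geodesic completeness}\label{sec:geodesics}

We now prove part (3) of Theorem \ref{thm:main} for the spacetime $\R\times\R^2$ constructed in Section \ref{sec:global}. We show that an incomplete geodesic would remain at bounded distance from the axis for all time, and that by Corollary \ref{cor:average} there is too little energy there to confine it.

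\subsection{The geodesic equations}

The axis is a complete timelike geodesic, since $\alpha=0$ on it. Consider any other geodesic, with affine parameter $\tau$ and with tangent vector of squared norm $-\epsilon$, where $\epsilon\in\{1,0,-1\}$. Constants may now depend on the geodesic. The angular momentum $J=r^2\dot\theta$ is conserved. The geodesic meets the axis only if $J=0$, and then at isolated values of $\tau$.

Let $E=e^\alpha\dot t$ and $P=e^\beta\dot r$. By \eqref{eq:einstein}, the geodesic equations are
\begin{gather}
E^2-P^2=\epsilon+\frac{J^2}{r^2},\label{eq:shell}\\
e^\beta\dot E=-\kappa P(\ps E+\mo P),\qquad e^\beta\dot P=-\kappa E(\ps E+\mo P)+\frac{J^2}{r^3}.\label{eq:geo}
\end{gather}
Since $e^\beta\dot\beta=\kappa(\mo E+\en P)$, they imply
\begin{equation}\label{eq:rdd}
e^{2\beta}\ddot r=\frac{J^2}{r^3}-\kappa\big(\ps E^2+2\mo EP+\en P^2\big)\le\frac{J^2}{r^3}+\frac\kappa2\,rV\Big(\epsilon+\frac{J^2}{r^2}\Big).
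\end{equation}

On an arc where $E>0$ and $|P|\le E$, we use $t$ as a parameter and set
\[
\nu=P/E\in[-1,1],\qquad\mathcal F=cr(\ps+\nu\mo).
\]
Then \eqref{eq:shell} and \eqref{eq:geo} give
\begin{equation}\label{eq:nu}
\frac{dr}{dt}=c\nu,\qquad\frac d{dt}\log E=-\frac{\kappa\nu}r\mathcal F,\qquad\frac d{dt}(r\nu)=c\Big(1-\frac\epsilon{E^2}\Big)-\kappa(1-\nu^2)\mathcal F .
\end{equation}
Note that $r\nu$ is continuous across the axis.

\begin{lemma}\label{lem:flux}
Along such an arc,
\[
\int_{t_1}^{t_2}|\mathcal F|\,dt\les r(t_1)+r(t_2)+\int_{t_1}^{t_2}\beta(t,r(t))\,dt .
\]
\end{lemma}

\begin{proof}
Identity \eqref{eq:morawetz} with $a=1$ and $b=0$ gives
\[
\mathcal F=\frac d{dt}\int_0^{r(t)}\mo\,r'dr'+\int_0^{r(t)}c\,\Pi^2\,r'dr'.
\]
The first integral is $O(r(t))$ and the second is $O(\beta(t,r(t)))$. This proves the estimate for $\mathcal F$ in place of $|\mathcal F|$. Since $\mathcal F\geq-\frac12r^2V\geq-C\beta$, we have $|\mathcal F|\le\mathcal F+2C\beta$.
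\end{proof}

\subsection{Proof of completeness}

Suppose that the geodesic is defined on $[0,\tau_*)$, with $\tau_*<\infty$, and cannot be continued.

\medskip\noindent\emph{Step 1: $\int_0^{\tau_*}|E|\,d\tau=\infty$, and $\dot r$ is not eventually positive.}
If the integral were finite, the curve would have finite Euclidean length in $\R\times\R^2$ by \eqref{eq:shell}. It would then have an endpoint, and a geodesic with an endpoint at a finite parameter can be continued \cite[Lemma 5.8]{ON}. If $\dot r>0$ eventually, then $r$ is eventually bounded away from zero, so $\ddot r\le C$ by \eqref{eq:rdd}. Then $\dot r$ is bounded, and so is $E$ by \eqref{eq:shell}. This contradicts the first claim.

\medskip\noindent\emph{Step 2: $r$ is bounded, and eventually $E\neq0$ and $|P|\le|E|$.}
Suppose first that the geodesic is spacelike. Where $r>|J|$, \eqref{eq:shell} gives $|P|>|E|$, so $\dot r\neq0$. If $\dot r$ were positive at such a point, it would stay positive, contrary to Step 1. So $\dot r<0$ wherever $r>|J|$. The geodesic cannot remain in that region, as this would give $\int|E|\,d\tau\les\int|\dot r|\,d\tau<\infty$. Hence eventually $r\le|J|$, so that $J\neq0$ and $|P|\le|E|$. If $E$ vanished after that, we would have $P=0$, $r=|J|$ and, by \eqref{eq:rdd}, $\ddot r>0$. This is incompatible with $r\le|J|$.

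Suppose next that the geodesic is causal, so that $E\neq0$ and $|P|\le|E|$ throughout. Reversing $t$ if necessary, we have $E>0$, and $t\to\infty$ by Step 1. Let $t_1$ be a time at which $\dot r=0$ and $r\geq2$. Then $E(t_1)^2\le1+J^2$. On $[t_1,t_1+1]$ we have $r\sim r(t_1)$, so \eqref{eq:nu} and Lemma \ref{lem:flux} give $E\les1$ there. The affine length of this arc is therefore bounded below, independently of $t_1$. Since $\tau_*<\infty$, such times $t_1$ cannot be arbitrarily large. In view of Step 1, it follows that at late times $\dot r<0$ wherever $r\geq2$. Thus $r$ is bounded.

\medskip\noindent\emph{Step 3: conclusion.}
After discarding an initial arc and possibly reversing $t$, we have $E>0$, $|\nu|\le1$ and $r\le r_0$, and $t$ ranges over $[t_0,\infty)$ with $t_0\geq0$. If $\epsilon=1$, then $E\geq1$, so that
\[
\int_{t_0}^\infty\frac{dt}{E^2}\le\int_{t_0}^\infty\frac{dt}E\les\tau_* .
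\]
If $\epsilon\le0$, the term $-\epsilon/E^2$ in \eqref{eq:nu} is nonnegative. In either case we integrate the last equation in \eqref{eq:nu} over $[t_0,t_1]$ and use $c\geq e^{-2\beta_\infty}$. By Lemma \ref{lem:flux} and Corollary \ref{cor:average}, for all large $t_1$,
\[
t_1\les1+\int_{t_0}^{t_1}|\mathcal F|\,dt\les1+\int_0^{t_1}\beta(t,r_0)\,dt\les1+t_1^a .
\]
This is impossible because $a<1$. Hence every geodesic is complete, and Theorem \ref{thm:main} is proved. \qed

\end{document}
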